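# Thetas, pyramids and logarithmic width: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chudnovsky and Codsi proved that $n$-vertex graphs with no induced theta, pyramid, or line graph of a subdivided $t\times t$ wall have treewidth at most $\omega^{c(t)}\log n$ and tree-independence number at most $\log^{c(t)}n$. We give a short proof, which improves these bounds to $O_t(\omega^2\log n)$ and $O_t(\log n)$.

## 1. Introduction

Graphs are finite and simple, and logarithms have base 2. We write $\alpha$ and $\omega$ for the independence and clique numbers.

A *theta* consists of two non-adjacent vertices joined by three internally disjoint paths, with no other edges. A *pyramid* consists of a triangle and three paths joining a further vertex to the three vertices of the triangle, with no other edges. These paths share only that vertex, and at most one has length one. Let $\mathcal L_t$ be the family of line graphs of subdivisions of the $t\times t$ wall. Let $\mathcal M_t$ be the class of graphs with no induced theta, pyramid, or member of $\mathcal L_t$. The *tree-independence number* $\operatorname{tree-}\alpha(G)$ is the least $s$ such that $G$ has a tree decomposition in which every bag has $\alpha\le s$.

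### Previous results

Chudnovsky and Codsi [1] proved that every $n$-vertex graph $G\in\mathcal M_t$, $n\ge3$, satisfies
$$\operatorname{tw}(G)\le\omega(G)^{c(t)}\log n\qquad\text{and}\qquad \operatorname{tree-}\alpha(G)\le\log^{c(t)}n. \tag{1}$$
They also proved that $G$ has balanced separators dominated by a bounded number of vertices. They left open whether the second exponent in (1) can be 1. I know of no other proof of (1), and of no better bounds for $\mathcal M_t$.

For the smaller class of (theta, pyramid, generalized prism)-free graphs, the tree-independence number was bounded by $O(\log^2n)$ in [2], and recently by $O(\log n)$ in [3]. The layered wheels of Sintiari and Trotignon [4] show that logarithmic growth is necessary, already in that class.

### Results

**Theorem 1.** For every $t$ there is $C_t$ such that every $G\in\mathcal M_t$ with $n\ge2$ vertices satisfies
$$\operatorname{tw}(G)\le C_t\,\omega(G)^2\log n\qquad\text{and}\qquad\operatorname{tree-}\alpha(G)\le C_t\log n.$$

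This implies (1): the constant can be absorbed into the exponent, except in the treewidth bound when $\omega=1$, where the treewidth is 0.

As in [1], whose plan comes from [5], we combine two separator theorems. Call a vertex set *thin* if its independence number is at most 55.

**Theorem 2.** In an $n$-vertex (theta, pyramid)-free graph, any two non-adjacent vertices can be separated by deleting a union of $\lceil\log n\rceil+1$ thin sets that contains neither vertex.

In a graph with non-negative vertex weights, a set is *heavy* if it has more than half of the total weight. A set $C$ is a *balanced separator* if no component of $G-C$ is heavy.

**Theorem 3** (first proved in [1]). For every $t$ there is $d$ such that every weighted graph in $\mathcal M_t$ has a balanced separator $N[Y]$ with $|Y|<d$.

Thin sets in these graphs have $O(\omega^2)$ vertices (Section 5), so Theorem 2 strengthens both two-vertex separation theorems of [1].

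### What is simpler

- **Theorem 2** is proved from first principles by growing an induced tree. The corresponding proof in [1] uses the three-in-a-tree theorem, matroid intersection, the theorems of Menger and Kőnig, and polynomial degeneracy of theta-free graphs.
- **Theorem 3** is proved by cutting one path into six pieces and applying the three-in-a-tree theorem once. This replaces the analysis in [1] of attachments to a path, of wheels, and of a sequence of strip decompositions.
- **Both bounds of Theorem 1** then follow from one elementary argument. The transfer theorem of [6] is not needed.

Apart from the elementary Ramsey bound, we quote only the grid theorem and the three-in-a-tree theorem. Both are also used in [1], and both are stated in Section 4.

Several ideas are borrowed. Strengthening Theorem 2 to a statement about two connected sets follows [2]. Combining a Gyárfás path with the three-in-a-tree theorem goes back to [7]. Lemma 8 reproves, in the form we need, facts about strip decompositions from [7, 8]. The first step of Section 5 is a simple variant of the method of Hajebi and Spirkl used in [3].

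## 2. Conventions and tripods

From now on paths are induced, and we identify vertex sets with the subgraphs they induce. Connected sets are non-empty. We write $N(A)$ for the set of vertices outside $A$ with a neighbour in $A$, and $N[A]=A\cup N(A)$. Sets $A,B$ *touch* if $A\cap N[B]\ne\emptyset$, and are *anticomplete* otherwise.

Since $K_{2,3}$ is a theta, in a theta-free graph
$$\alpha(N(u)\cap N(v))\le2\quad\text{for distinct non-adjacent }u,v. \tag{2}$$

A *tripod* is either a subdivision of $K_{1,3}$, or a triangle with a pendant path of positive length attached at each of its vertices. Its three vertices of degree one are its *leaves*. The following lemma is folklore.

**Lemma 4.** Let $x_1,x_2,x_3$ be pairwise non-adjacent vertices outside a connected set $T$, each with exactly one neighbour in $T$. Then $T\cup\{x_1,x_2,x_3\}$ contains an induced tripod with leaves $x_1,x_2,x_3$.

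*Proof.* Work in $T\cup\{x_1,x_2,x_3\}$, where each $x_i$ has degree one. Take a path $P$ from $x_1$ to $x_2$, and a shortest path $Q$ from $x_3$ to $N(P)$, ending at $q$. The neighbours of $q$ on $P$ are interior vertices of $P$, and if there are at least two then $q\ne x_3$.

If $q$ has exactly one neighbour on $P$, or exactly two and they are adjacent, then $P\cup Q$ is the tripod. Otherwise, delete from $P\cup Q$ the vertices of $P$ strictly between the first and last neighbours of $q$. ∎

## 3. Separating two vertices

In this section $G$ is (theta, pyramid)-free. Call $(X,B)$ a *good pair* in $G$ if

- $X$ is an induced tree, and every vertex outside $X$ has at most one neighbour in $X$; and
- $B$ is connected, and $N[X]\cap N[B]=\emptyset$.

Its *gap* is $|V(G)\setminus(N[X]\cup B)|$. We will show that, after deleting a thin set, we can halve the gap by enlarging $X$ or $B$.

**Lemma 5.** Let $(X,B)$ be a good pair, and let $x_1,x_2,x_3\in N(X)$ be distinct and pairwise non-adjacent.

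(a) No vertex outside $N[X]$ is adjacent to all of $x_1,x_2,x_3$.

(b) There are no connected sets $T_1,T_2,T_3\supseteq B$, disjoint from $N[X]$, such that $x_i$ has a neighbour in $T_j$ exactly when $i=j$.

*Proof.* If either statement fails, there is a connected set $T$, disjoint from $N[X]$, in which each $x_i$ has exactly one neighbour. For (a), take the single vertex. For (b), fix $b\in B$ and take the union over $i$ of a shortest path in $T_i$ from $b$ to $N(x_i)$.

Apply Lemma 4 to $X$ and to $T$. We get two tripods with the same leaves that are otherwise anticomplete. The first has no triangle, because $X\cup\{x_1,x_2,x_3\}$ is a tree. So their union is a theta or a pyramid, a contradiction. ∎

For $S\subseteq N(X)$, the set $B$ is disjoint from $N[X\cup S]$. Let $D(S)$ be the component of $G-N[X\cup S]$ containing $B$. For a set $T$ disjoint from $N[X]$, write $\partial T=N(X)\cap N(T)$.

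**Lemma 6.** For every good pair $(X,B)$ there is a stable set $S\subseteq N(X)$ with $|S|\le4$ and $\alpha(\partial D(S))\le39$.

*Proof.* Suppose that $\alpha(\partial D(S))\ge40$ for every stable $S\subseteq N(X)$ with $|S|\le4$. For any such $S$, we can grow a connected set $T$ from $B$ to $D(S)$ one vertex at a time. Initially $\partial T=\emptyset$, and by Lemma 5(a) each step increases $\alpha(\partial T)$ by at most 2. So for any $1\le m\le40$ we can stop with $\alpha(\partial T)\in\{m,m+1\}$.

Choose in this way $T_1\subseteq D(\emptyset)$ with $\alpha(\partial T_1)\in\{4,5\}$. Let $S_1\subseteq\partial T_1$ be a stable set of size 4. Let $E$ consist of $\partial T_1$ and all vertices with at least two neighbours in $S_1$. By (2),
$$\alpha(E)\le5+2\tbinom42=17.$$

Next choose $T_2\subseteq D(S_1)$ with $\alpha(\partial T_2)\in\{19,20\}$. There is a stable set $S_2\subseteq\partial T_2\setminus E$ of size 2. Each of its vertices has at most one neighbour in $S_1$. So we can add two vertices of $S_1$ to $S_2$ and obtain a stable set $S$.

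Put $T_3=D(S)$. Since $40>17+20+2$, by (2) some $x_3\in\partial T_3$ lies outside $E\cup\partial T_2$ and is non-adjacent to some $x_2\in S_2$. As $x_3\notin E$, it is also non-adjacent to some $x_1\in S\cap S_1$.

The vertices $x_1,x_2,x_3$ are distinct and pairwise non-adjacent, and $x_i\in\partial T_i$. We chose $x_2,x_3\notin\partial T_1$ and $x_3\notin\partial T_2$. Also $x_1\notin\partial T_2$ because $T_2\subseteq D(S_1)$, and $x_1,x_2\notin\partial T_3$ because $T_3=D(S)$. This contradicts Lemma 5(b). ∎

**Lemma 7.** If a good pair $(X,B)$ has gap less than $2^j$, then some union of $j$ thin sets, disjoint from $X\cup B$, meets every path from $B$ to $X$.

*Proof.* We use induction on $j$. If $j=0$, then $N(B)=\emptyset$ and there is no such path. Let $j\ge1$.

Let $U_0$ be the set of vertices of $N(X)$ with a neighbour in $N(B)$. We claim that $\alpha(U_0)\le4$. Otherwise take a stable set $I\subseteq U_0$ of size 5, and a minimal $M\subseteq N(B)$ with $I\subseteq N(M)$. By Lemma 5(a), $M$ has three distinct vertices $v_1,v_2,v_3$. By minimality, each $v_i$ is the only neighbour in $M$ of some $x_i\in I$. The sets $T_i=B\cup\{v_i\}$ contradict Lemma 5(b).

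Delete $U_0$ from $G$. The pair is still good, its gap is unchanged, and now $N[X]$ is anticomplete to $N[B]$. In this graph, take $S$ from Lemma 6 and put $D=D(S)$. Let $U_1$ be the set of vertices of $N(D)$ that have a neighbour in $X$ or at least two neighbours in $S$. By (2), $\alpha(U_1)\le39+12$. Thus $U_0\cup U_1$ is thin, and it is disjoint from $X\cup B$.

It remains to meet all paths from $B$ to $X$ in $G-U_1$ with $j-1$ thin sets. The gap equals
$$|V(G)\setminus(N[X]\cup D)|+|D\setminus B|,$$
so one of these two terms is less than $2^{j-1}$.

*If the first term is less than $2^{j-1}$*, apply induction to $(X,D)$ in $G-U_1$. This is a good pair, since $N[X]\cap N[D]\subseteq U_1$, and its gap is at most the first term. As $B\subseteq D$, we are done.

*If the second term is less than $2^{j-1}$*, let $G'$ be the subgraph induced by $X\cup S\cup(N[D]\setminus U_1)$. The set $X\cup S$ is an induced tree, since $S$ is stable and each of its vertices has exactly one neighbour in $X$. Vertices of $D$ have no neighbour in this tree, and vertices of $N(D)\setminus U_1$ have exactly one. Also $N[X\cup S]\cap N[B]=\emptyset$, since $N[X]$ is anticomplete to $N[B]$.

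So $(X\cup S,B)$ is a good pair in $G'$ with gap $|D\setminus B|$. Let $C$ be the set given by induction. Consider a path from $B$ to $X$ in $G-U_1$. Its first vertex outside $D$ lies in $G'$ and has a neighbour in $S$. Since $C\cap S=\emptyset$, the path meets $C$ at or before that vertex. ∎

**Proof of Theorem 2.** Let $a,b$ be non-adjacent. Delete $N(a)\cap N(b)$, which is thin by (2). Now $(\{a\},\{b\})$ is a good pair with gap less than $n$. Apply Lemma 7. ∎

## 4. Dominated balanced separators

We use two classical theorems.

**Grid theorem** (Robertson and Seymour [9]). For every $t$ there is $k=k(t)$ such that every graph with no subdivision of the $t\times t$ wall as a subgraph has treewidth less than $k$.

In such a graph, every family of pairwise touching connected sets can be hit by at most $k$ vertices. Indeed, by the Helly property of subtrees, some bag meets every member of the family.

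**Three-in-a-tree theorem** (Chudnovsky and Seymour [10]; this is the form stated in [8, Section 2]). Let $H$ be connected, and let $Z$ be a stable set of three vertices that is contained in no induced tree of $H$. Then there are

- a graph $R$,
- a partition of $V(H)$ into possibly empty *parts* $V_\sigma$, indexed by the cliques $\sigma$ of $R$ of size 1, 2 or 3, and
- sets $V_{e,x}\subseteq V_e$, for each edge $e$ of $R$ and each end $x$ of $e$,

such that the following hold, where $K_x=\bigcup_{e\ni x}V_{e,x}$.

- **(S1)** For distinct edges $e,f$, vertices $u\in V_e$ and $v\in V_f$ are adjacent if and only if $u\in V_{e,x}$ and $v\in V_{f,x}$ for a common end $x$ of $e$ and $f$.
- **(S2)** For each vertex $x$, we have $N(V_{\{x\}})\subseteq K_x$. For each triangle $\sigma$, every vertex of $N(V_\sigma)$ lies in $V_{e,x}\cap V_{e,y}$ for some edge $e=xy$ of $\sigma$.
- **(S3)** The sets $K_x$ with $x$ of degree one in $R$ are exactly the sets $\{z\}$ with $z\in Z$.
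- **(S4)** For each edge $e=xy$, there is a path in $V_e$ from $V_{e,x}$ to $V_{e,y}$.

Call the parts indexed by edges *strips*. Two facts are immediate from (S1) and (S2).

- **(F1)** Every edge between different parts has an end in a strip. If a vertex $v$ of a strip $V_e$ has a neighbour in another part $V_\sigma$, then $v\in K_x$ for some $x\in e\cap\sigma$.
- **(F2)** If $V_\sigma$ is not a strip, then any two vertices of $N(V_\sigma)$ in different strips are adjacent.

Any two heavy sets intersect. In particular, a heavy component is unique, and it can only shrink or disappear when more vertices are deleted.

**Lemma 8.** Let $H$ be a connected weighted $\mathcal L_t$-free graph. Let $L_1,L_2,L_3$ be pairwise anticomplete paths, where $L_i$ starts at $z_i$, and suppose that no induced tree contains $z_1,z_2,z_3$. Then there is a set $Y$ with $|Y|\le2k(t)+6$ such that no heavy component of $H-N[Y]$ touches all three paths.

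*Proof.* Put $k=k(t)$ and apply the three-in-a-tree theorem. For each edge of $R$ choose a shortest path as in (S4). By (S1), the paths chosen for any subgraph of $R$ induce the line graph of a subdivision of that subgraph. So $R$ contains no subdivision of the $t\times t$ wall, and its treewidth is less than $k$.

*Claim 1. No strip meets all of $L_1,L_2,L_3$.*

Suppose that $L_i$ meets a strip $V_e$, first at $u$. We show that $u\in K_x\subseteq N[L_i]$ for some end $x$ of $e$. If $u=z_i$, this follows from (S3). Otherwise let $u'$ be the last vertex of $L_i$ before $u$ that lies in a strip; it exists because $z_i$ lies in a strip. Any vertices between $u'$ and $u$ lie in a single part, by (F1). So in any case $u'$ and $u$ are adjacent, by (F2). Now (S1) gives an end $x$ of $e$ with $u\in K_x\subseteq N[\{u,u'\}]$.

Two anticomplete paths cannot yield the same end $x$, and $e$ has only two ends. This proves Claim 1.

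For each $x\in V(R)$ fix $Y_x$ with $|Y_x|\le2$ and $K_x\subseteq N[Y_x]$. If $x$ has degree at most one, take $Y_x=K_x$. Otherwise take one vertex from each of two sets $V_{e,x}$, which are non-empty by (S4).

Suppose that the lemma fails. Then for every $\Sigma\subseteq V(R)$ with $|\Sigma|\le k+3$, the graph $H-N[\bigcup_{x\in\Sigma}Y_x]$ has a heavy component $D_\Sigma$ touching all three paths. It avoids $K_x$ for every $x\in\Sigma$.

*Claim 2. If $|\Sigma|\le k$, then $D_\Sigma$ meets at least two parts.*

Suppose that $D_\Sigma\subseteq V_\sigma$, and put $D=D_{\Sigma\cup\sigma}\subseteq D_\Sigma$. If $V_\sigma$ is a strip, then $N[D]\subseteq V_\sigma$ by (F1), so all three paths meet this strip. Otherwise each $L_i$ starts outside $V_\sigma$ and touches it, and hence meets $N(V_\sigma)$. By (F1) and (F2), the three paths then meet a common strip. Both cases contradict Claim 1, which proves Claim 2.

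For $|\Sigma|\le k$, let $C_\Sigma$ be the union of the cliques $\sigma\setminus\Sigma$ over all parts $V_\sigma$ meeting $D_\Sigma$. If an edge of $D_\Sigma$ joins different parts $V_\sigma,V_\tau$, then $\sigma\cap\tau\not\subseteq\Sigma$ by (F1). Since $D_\Sigma$ is connected and meets at least two parts, all these cliques $\sigma\setminus\Sigma$ are non-empty, and $C_\Sigma$ is connected in $R$.

Any two sets $D_\Sigma,D_{\Sigma'}$ share a vertex, say in $V_\sigma$. The clique $\sigma$ then meets both $C_\Sigma$ and $C_{\Sigma'}$, so these sets touch. Since $R$ has treewidth less than $k$, some set $\Sigma$ of size at most $k$ meets every $C_{\Sigma'}$. But $\Sigma\cap C_\Sigma=\emptyset$, a contradiction. ∎

**Proof of Theorem 3.** Put $k=k(t)$, $c=2k+12$ and $d=9c+3$. Suppose that, for every $Y$ with $|Y|<d$, the graph $G-N[Y]$ has a heavy component $\beta(Y)$. We construct three paths that contradict Lemma 8.

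Define the *rank* of $A\subseteq V(G)$ by
$$\rho(A)=\min\{|Y|:\text{no heavy component of }G-N[Y]\text{ touches }A\}.$$
The rank is monotone, and it satisfies $\rho(A)\le|A|$ and $\rho(A\cup A')\le\rho(A)+\rho(A')$.

*Step 1: a path of rank at least $d$.* This is Gyárfás's path argument. Let $D_0=\beta(\emptyset)$ and choose $p_1\in D_0$. Suppose that we have a path $p_1\dots p_j$ with $D_{j-1}\cup\{p_j\}$ connected. Let $D_j\subseteq D_{j-1}$ be the heavy component of $G-N[\{p_1,\dots,p_j\}]$, and stop if there is none. Otherwise, by connectivity, there is $p_{j+1}\in D_{j-1}\cap N(D_j)$. It is adjacent to $p_j$ and to no earlier vertex, so we can continue.

We end with a path $P$ such that $N[P]$ is a balanced separator. Thus $P$ touches every $\beta(Y)$, and $\rho(P)\ge d$.

*Step 2: a tripod with three legs of large rank.* Adding a vertex raises the rank by at most one. So we can cut $P$ greedily into consecutive disjoint subpaths
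$$Q_1,\ M_1,\ Q_2,\ \{s\},\ Q_3,\ M_2,$$
where $s$ is a single vertex, $\rho(Q_i)=c$, $\rho(M_1)=3c+1$, and
$$\rho(M_2)\ge d-(6c+2)=3c+1.$$

Choose $Y$ with $|Y|\le3c$ such that $\beta(Y)$ is anticomplete to $Q_1\cup Q_2\cup Q_3$. Then $\beta(Y)$ touches both $M_1$ and $M_2$, so $T=M_1\cup\beta(Y)\cup M_2$ is connected. The paths $Q_i$ are pairwise anticomplete and disjoint from $T$. Exactly one edge joins $Q_i$ to $T$, and it is incident with an end $q_i$ of $Q_i$.

Lemma 4 gives a tripod with leaves $q_1,q_2,q_3$. Adding the paths $Q_i$ extends it to an induced tripod $F$. Let $Y_0$ be the triangle of $F$ if it has one. Otherwise let $Y_0$ consist of the vertex of degree three in $F$ and its three neighbours in $F$. Then $F-Y_0$ consists of three pairwise anticomplete paths $L_i\supseteq Q_i-q_i$, and $\rho(L_i)\ge c-1$. Let $z_i$ be the end of $L_i$ with a neighbour in $Y_0$.

*Step 3: the contradiction.* Each path $L_i-z_i$ avoids $N[Y_0]$ and has rank at least $c-2>|Y_0|$. So it touches $\beta(Y_0)$, and therefore lies in it. Hence
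$$H=G[\beta(Y_0)\cup\{z_1,z_2,z_3\}]$$
is connected and contains $L_1,L_2,L_3$. The only edges between $Y_0$ and $H$ are the three edges of $F$ from $Y_0$ to $z_1,z_2,z_3$.

No induced tree of $H$ contains $z_1,z_2,z_3$. Indeed, a minimal one would be a subdivision of $K_{1,3}$ with these leaves, or a path between two of them through the third. Together with $Y_0$ it would form a pyramid if $Y_0$ is a triangle, and a theta otherwise.

Apply Lemma 8 to $H$ with the inherited weights, and let $Y'$ be the resulting set. Since $|Y_0\cup Y'|\le2k+10<c-1$, the set $\beta(Y_0\cup Y')$ touches all three paths $L_i$. But it is a connected subset of $H-N[Y']$, and it is heavy in $G$ and hence in $H$. This contradicts the choice of $Y'$. ∎

## 5. Proof of Theorem 1

Let $G\in\mathcal M_t$ have $n\ge2$ vertices. Put $\ell=\lceil\log n\rceil+1$ and $\omega=\omega(G)$, and take $d$ from Theorem 3.

**Step 1: every weighting of $G$ has a balanced separator that is a union of at most $d\ell$ thin sets.**

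Call a vertex $v$ *light* if there is a union $C_v$ of $\ell$ thin sets such that no heavy component of $G-C_v$ meets $N[v]$. Of any two non-adjacent vertices, at least one is light: Theorem 2 puts them in different components, and at most one component is heavy. So the vertices that are not light form a clique $K$.

Apply Theorem 3 to $G-K$ with the inherited weights. We obtain a set $Y$ of fewer than $d$ light vertices. Put
$$C=K\cup\bigcup_{y\in Y}C_y.$$
A heavy component of $G-C$ would lie in a heavy component of each $G-C_y$. It would therefore avoid $K\cup N[Y]$, contrary to the choice of $Y$. So $C$ is the required separator.

**Step 2: every thin set $A$ has at most $55^2\omega^2$ vertices.**

Let $I$ be a maximum stable subset of $A$. For $v\in I$, the vertex $v$ and the vertices of $A$ whose only neighbour in $I$ is $v$ form a clique, since $I$ is maximum. Every other vertex of $A$ is a common neighbour of two vertices of $I$. By (2) and Ramsey's bound, each pair in $I$ has at most $\binom{\omega+2}{2}-1\le2\omega^2$ common neighbours. Hence
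$$|A|\le55\omega+\tbinom{55}{2}\,2\omega^2\le55^2\omega^2.$$

**Step 3: from separators to tree decompositions.**

This step is standard. Let $\mu$ be either cardinality or independence number. By Steps 1 and 2, every weighting has a balanced separator $C$ with $\mu(C)\le s-1$, where
$$s=55^2\omega^2d\ell+1\qquad\text{or}\qquad s=55d\ell+1,$$
respectively. We prove the following by induction on $|A|$.

> If $A$ is connected and $\mu(N(A))\le4s$, then $G[N[A]]$ has a tree decomposition in which every bag has $\mu\le5s$ and some bag contains $N(A)$.

Put $J=N(A)$. Let $I=J$ if $\mu$ is cardinality, and let $I$ be a maximum stable subset of $J$ otherwise. Give weight 1 to the vertices of $I$ and weight 0 to all others. Take a balanced separator as above and add a vertex of $A$. This gives a balanced separator $C$ that meets $A$ and has $\mu(C)\le s$. Take $J\cup(C\cap A)$ as the root bag; it has $\mu\le5s$.

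Let $A'$ be a component of $A\setminus C$, and let $D$ be the component of $G-C$ containing it. Then
$$\mu(J\cap D)\le|I\cap D|+|I\cap C|\le2s+s.$$
For $\mu=\alpha$, the first inequality holds because any stable subset of $J\cap D$, together with $I\setminus(D\cup C)$, is a stable subset of $J$.

Since $N(A')\subseteq(J\cap D)\cup C$, we have $\mu(N(A'))\le4s$, so induction applies to $A'$. Moreover $N(A')$ lies in the root bag. For each $A'$, join the root bag to a bag containing $N(A')$ in the decomposition of $G[N[A']]$. This gives the required decomposition.

Finally, apply the statement to each component of $G$. The two choices of $\mu$ give
$$\operatorname{tw}(G)=O(d\,\omega^2\log n)\qquad\text{and}\qquad\operatorname{tree-}\alpha(G)=O(d\log n).\qquad∎$$
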